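\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,mdframed}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\Large Curvature and a mass threshold in the planar three-body problem\\
\normalsize From equal masses to arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For three equal masses at zero energy, the Jacobi--Maupertuis metric of the planar three-body problem is known to have negative scalar curvature. We show that this holds for any number of bodies, any masses and any non-negative energy. For the inverse-square potential we obtain negative \emph{Ricci} curvature, for all masses, on the configuration space of three bodies and on the reduced space of four. On the shape space of three bodies, the Ricci curvature is negative exactly when the masses satisfy an explicit inequality. We prove that the same inequality decides whether a solution with zero angular momentum and constant moment of inertia can wind forever around one binary collision. This answers a recent question of Stavriianov.
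\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Jacobi it has been known that trajectories of fixed energy are geodesics of a metric on configuration space, now called the Jacobi--Maupertuis (JM) metric. Negative curvature pushes neighboring geodesics apart, so its sign is a natural thing to examine when looking for instability. Ong (1975) carried out early computations of this kind in celestial mechanics \cite{ong}.

The idea has been most successful for the attractive $1/r^2$ potential. Richard Montgomery (2005) showed that for three equal masses the JM metric on the shape sphere is negatively curved except at the two Lagrange points \cite{pants}. He deduced a symbolic description of the orbits, in which none can wind forever around a single binary collision. Govind Krishnaswami and Himalaya Senapati (2016) went on to prove that the scalar curvature is negative on the center of mass (CM) configuration space, again for equal masses and zero energy \cite{ks16}. This holds for the Newtonian potential too, and is the concluding result of their survey \cite{ks19}.

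Attempts to go further met two obstacles. Montgomery found that the curvature of the shape sphere generally takes both signs when the masses differ. Connor Jackman and Montgomery (2016) found positive sectional curvatures for four equal masses \cite{jm16}. Recently, Oleksii Stavriianov (2026) discovered that unequal masses also change the dynamics \cite{waist}. For $\{i,j,k\}=\{1,2,3\}$ and total mass $M$, put
\beq
\kappa_k=\frac{m_k^2\,(m_i+m_j)^3}{M\,m_i^2\,m_j^2}. \label{kappa}
\eeq
He proved that if $\kappa_k<1$, there is a closed geodesic that winds around the collision of $i$ and $j$, with syzygy sequence $\ldots ijij\ldots$ (see Box 2). Using interval arithmetic, he established the converse for the pair $12$ with masses $(1,1,m)$, $m\le3$, and at five further mass triples. He left it open for general masses, and did not address non-periodic orbits.

We show that much of the equal-mass picture survives both obstacles, and we determine the masses for which the rest does. Box 1 lists the results. All the proofs are by hand.

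\begin{mdframed}
{\bf Box 1: Results.} Consider $N\ge3$ positive masses in the plane, with attractive $1/r^\alpha$ potential ($\alpha>0$) and energy $E$. Collision configurations are omitted throughout.

\smallskip\noindent{\bf A.} For $E\ge0$, the scalar curvature of the CM configuration space is negative for all masses and all $\alpha$. The Ricci curvature is negative for all masses if and only if $\alpha\ge 2N-4$.

\smallskip\noindent In B, C and D, we take $\alpha=2$ and $E=0$.

\smallskip\noindent{\bf B.} On the reduced space $\CP^{N-2}$, the Ricci curvature is negative for all masses if $N=4$. It is somewhere positive for all masses if $N\ge5$, though the scalar curvature stays negative. For every $N\ge 3$, its integral along any closed geodesic is negative.

\smallskip\noindent{\bf C.} For $N=3$ and all masses, the Ricci curvature of $\Sp^3$ and the scalar curvature of the shape space $\R^3$ are negative. The Ricci curvature of $\R^3$ is negative if and only if $\kappa_1,\kappa_2,\kappa_3\ge1$.

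\smallskip\noindent{\bf D.} For $N=3$, if $\kappa_k\ge1$, then no geodesic of the shape sphere, closed or not, has the bi-infinite syzygy sequence $\ldots ijij\ldots$. Together with \cite[Theorem C]{waist}, this shows that the sequence occurs if and only if $\kappa_k<1$.
\end{mdframed}

\section{Review of the Jacobi--Maupertuis metric}

We identify the plane with $\C$, place the CM at the origin and set $G=1$. The positions $q=(q_1,\dots,q_N)$ then range over $\C^{n+1}$, where $n=N-2$. This space carries the Hermitian product
\beq
(v,w)=\sum_a m_a\bar v_aw_a=\frac1M\sum_{a<b}m_am_b\,\overline{(v_a-v_b)}\,(w_a-w_b), \label{herm}
\eeq
and $I=(q,q)$ is the moment of inertia. With $r_{ab}=|q_a-q_b|$, the JM metric is
\beq
ds^2=F\,(dq,dq),\qquad F=E+U,\qquad U=\sum_{a<b}\frac{m_am_b}{r_{ab}^\alpha}.
\eeq

When $\alpha=2$ and $E=0$, rotations and scalings are isometries. The quotients by scalings, by rotations and by both are $\Sp^{2n+1}$, $\R\times\CP^n$ and $\CP^n$. Each quotient metric is $U|_{I=1}$ times a standard one: respectively the unit round metric, the product $(d\log\sqrt I)^2+ds^2_{FS}$, and the Fubini--Study metric $ds^2_{FS}$, whose Ricci curvature is $2(n+1)$. Geodesics of $\CP^n$ correspond to solutions with zero energy, zero angular momentum and constant $I$ \cite{pants,jm16,ks16}. For three bodies the quotients are $\Sp^3$, the shape space $\R^3$ with its origin removed, and the shape sphere $\Sp^2$.

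\begin{mdframed}
{\bf Box 2: Syzygy sequences.} Collinear triangles, or syzygies, make up the equator of the shape sphere. The binary collisions cut it into three arcs, each labeled by the body in the middle. The equator is fixed by a reflection isometry, so a geodesic not contained in it crosses it transversally. The list of arcs crossed is the syzygy sequence, and a repeated letter is called a stutter. A stutter-free loop that winds one or more times around the collision of bodies $1$ and $2$ has the sequence $\ldots1212\ldots$.
\end{mdframed}

\begin{mdframed}
{\bf Box 3: Conformal change of metric.} Let $g=e^\phi g_0$ in dimension $d$, and let $v$ be a $g_0$-unit vector. Write $\phi_v$ and $\phi_{vv}$ for derivatives along the $g_0$-geodesic tangent to $v$. The Ricci curvature of $g$ in the direction $v$ and its scalar curvature are \cite[1.159]{besse}
\begin{align}
e^\phi\Ric&=\Ric_0-\tfrac{d-2}{2}\left(\phi_{vv}-\half\phi_v^2+\half|\nabla\phi|^2\right)-\half\Delta\phi, \label{confric}\\
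e^\phi\Scal&=\Scal_0-(d-1)\left(\Delta\phi+\tfrac{d-2}{4}|\nabla\phi|^2\right). \label{confscal}
\end{align}
Along the $g$-geodesic in the direction $v$, with arc length $s$,
\beq
e^\phi\,d^2\phi/ds^2=\phi_{vv}-\phi_v^2+\half|\nabla\phi|^2. \label{confhess}
\eeq
Norms and Laplacians are those of $g_0$.
\end{mdframed}

\section{Curvature of the configuration space}

Let $E\ge0$. The terms of $F$ define a probability distribution, with weight $p_{ab}=m_am_br_{ab}^{-\alpha}/F$ on each pair and weight $p_0=E/F$ on one extra index. We denote averages by $\av{\cdot}$. To a tangent vector $v$ we attach the complex random variable
\beq
u_{ab}(v)=\frac{v_a-v_b}{q_a-q_b},\qquad u_0(v)=0.
\eeq
Its real and imaginary parts are the rates at which a pair stretches and turns. For a unit vector $v$, put
\beq
A+iB=\av{u},\qquad V_r=\operatorname{Var}(\re u),\qquad V_i=\operatorname{Var}(\im u),\qquad V=V_r+V_i.
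\eeq
Complete $e_1=v$ to a unitary basis $\{e_j\}$, and let
\beq
P=\sum_{j\ge2}|\av{u(e_j)}|^2,\qquad Q=\sum_{j\ge2}V(e_j).
\eeq
If $r_{\max}$ is the largest mutual distance, then (\ref{herm}) gives, for each unit vector $e$,
\beq
|\av{u(e)}|^2+V(e)=\av{|u(e)|^2}\ge \frac{M}{F\,r_{\max}^{\alpha+2}}. \label{lower}
\eeq

Along the line $q+tv$, the first two derivatives of $\log r_{ab}$ are $\re u_{ab}$ and $-\re u_{ab}^2$. Hence $\phi=\log F$ satisfies
\beq
\phi_v=-\alpha A,\qquad \phi_{vv}=\alpha\,(A^2-B^2+V_r-V_i)+\alpha^2V_r. \label{derivs}
\eeq
Replacing $v$ by $iv$ multiplies $u$ by $i$. Summing over the real basis $\{e_j,ie_j\}$, we get\footnote{The Cauchy--Schwarz inequality $V\ge0$ appears in Jackman and Mel\'endez's computation of the sectional curvature of the planes spanned by $v$ and $iv$ \cite{jmel}. What we add is the splitting of $V$ into $V_r$ and $V_i$, which gives access to the Ricci curvature.}
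\beq
|\nabla\phi|^2=\alpha^2(A^2+B^2+P),\qquad \Delta\phi=\alpha^2(V+Q).
\eeq
Box 3, with $d=2n+2$, now yields
\begin{align}
-F\Scal&=(2n+1)\,\alpha^2\left[V+Q+\tfrac n2(A^2+B^2+P)\right], \label{scal}\\
-\frac F\alpha\Ric&=nA^2+n\left(\tfrac\alpha2-1\right)B^2+\left(n+n\alpha+\tfrac\alpha2\right)V_r+\left(\tfrac\alpha2-n\right)V_i+\tfrac\alpha2\,(nP+Q). \label{ric}
\end{align}
For two bodies with $\alpha=1$, these reduce to the curvature of the Kepler problem quoted in \cite{ks19}.

\medskip\noindent{\bf Proof of A.} By (\ref{lower}), $P+Q>0$, so (\ref{scal}) shows that $\Scal<0$. If $\alpha\ge2n$, no coefficient in (\ref{ric}) is negative, and
\beq
\Ric\le-\frac{n\,\alpha^2M}{2F^2\,r_{\max}^{\alpha+2}}<0.
\eeq
In particular, the inverse-square three-body problem has negative Ricci curvature for all masses and all $E\ge0$.

To see that the exponent is optimal, place the bodies on the real axis and let $v$ turn bodies $1$ and $2$ about their own CM. Then $u$ is imaginary, so $A=V_r=0$, and $|u_{12}|^2=(1/m_1+1/m_2)/r_{12}^2$. Moreover, $u_{12}(e_j)=0$ for $j\ge2$. Thus $P$ and $Q$ stay bounded in both of the following limits.

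If $\alpha<2$, fix any masses and let $r_{12}\to0$. Then $B^2\sim|u_{12}|^2\to\infty$ and $V_i=o(B^2)$, so that $\Ric>0$. This settles $N=3$. If $N\ge4$ and $\alpha<2n$, take $m_1=m_2=r_{12}^\alpha=\epsilon\to0$, keeping the other bodies fixed. Now $p_{12}\to0$, while $p_{12}|u_{12}|^2$ is of order $r_{12}^{-2}$. So $V_i\to\infty$ and $B^2=o(V_i)$, and again $\Ric>0$. \hfill$\square$

\section{The inverse-square potential and its quotient spaces}
\label{s:quot}

From here on, $\alpha=2$ and $E=0$. We work at $I=1$ with a horizontal unit vector $v$, meaning that $(q,v)=0$. The sums $P$ and $Q$ now run over the remaining $n-1$ vectors of a unitary basis of the horizontal space. Along the great circle $q\cos t+v\sin t$, the second derivative of $\log r_{ab}$ is $-1-\re u_{ab}^2$. So, in place of (\ref{derivs}), $\phi=\log U$ satisfies $\phi_v=-2A$ and
\beq
\phi_{vv}=2(1+A^2-B^2+3V_r-V_i). \label{sphder}
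\eeq
On each of the three quotients,
\[
|\nabla\phi|^2=4(A^2+B^2+P),\qquad \Delta\phi=4(n+V+Q).
\]

\subsection{Four or more bodies}

On $\CP^n$, Box 3 with $d=2n$ gives
\begin{align}
-\half U\Ric&=(n-2)(1-V_i)+(3n-2)V_r+(n-1)(A^2+P)+Q, \label{cpric}\\
-U\Scal&=4n(n-2)+(2n-1)\left[4(V+Q)+2(n-1)(A^2+B^2+P)\right], \label{cpscal}\\
\half U\,d^2\phi/ds^2&=1+3V_r-V_i+P. \label{cphess}
\end{align}

\noindent{\bf Proof of B.} For four bodies $n=2$, and the only indefinite term in (\ref{cpric}) drops out. By (\ref{lower}),
\beq
\Ric=-\frac2U\left(4V_r+A^2+P+Q\right)\le-\frac{2M}{U^2\,r_{\max}^4}<0.
\eeq
Thus the positive sectional curvatures found in \cite{jm16} are outweighed in every direction. Eq.~(\ref{cpscal}) shows that $\Scal<0$ for all $n\ge2$.

Next, take a real configuration, and let $v$ be the unit vector along the horizontal part of the motion that turns the pair $12$ about its CM. As before, $A=V_r=0$ and $u_{12}(e_j)=0$ for $j\ge2$. Let $r_{12}\to0$, and let $U'$ be the limiting contribution of the other pairs to $U$. Then $1-p_{12}\sim U'r_{12}^2/(m_1m_2)$ and $|u_{12}|^2\sim(1/m_1+1/m_2)/r_{12}^2$. Consequently,
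\beq
P,\,Q\to0\qquad\text{and}\qquad V_i\to\frac{(m_1+m_2)\,U'}{m_1^2m_2^2}. \label{limit}
\eeq
For $N\ge5$, this limit exceeds $1$ if body $3$ is placed close enough to the pair. Then (\ref{cpric}) gives $\Ric>0$.

Finally, (\ref{cpric}) and (\ref{cphess}) combine into an identity valid along every geodesic:\footnote{For $n=1$ and a potential with a single term, the right side vanishes and this is the equation of Hamilton's cigar soliton \cite{hamilton}.}
\beq
\Ric+(n-2)\frac{d^2\log U}{ds^2}=-\frac2U\left[4V_r+(n-1)A^2+P+Q\right]. \label{soliton}
\eeq
For $n\ge2$ the right side is negative. For $n=1$ it equals $-8V_r/U$. This cannot vanish identically along a geodesic, since the ratios of the sides would then be constant. Integrating (\ref{soliton}) around a closed geodesic, we get $\oint\Ric\,ds<0$. \hfill$\square$

\subsection{Three bodies}

Here $P=Q=0$. Also $V>0$, since a horizontal $v$ cannot have all its $u_{ab}$ equal.

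A unit tangent vector to $\Sp^3$ has the form $v\cos\chi+iq\sin\chi$, and its random variable is $u(v)\cos\chi+i\sin\chi$. Eq.~(\ref{sphder}) applies to this vector as well. So (\ref{confric}), with $d=3$ and $\Ric_0=2$, gives
\beq
-U\Ric=(\cos\chi-B\sin\chi)^2+A^2+(3V_r-V_i)\cos^2\chi+2V\ \ge\ V>0.
\eeq

On the shape space $\R\times\Sp^2$, the Ricci tensor does not mix the radial direction with those tangent to $\Sp^2$. Eq.~(\ref{confric}) gives
\beq
-U\Ric_{\rm radial}=2+2V+A^2+B^2,\qquad -U\Ric(v)=V+4V_r+A^2-1. \label{r3}
\eeq
Taking the trace, $-U\Scal=8V+2(A^2+B^2)>0$. This proves the first sentence of C.

For three bodies $U'=m_3^2(m_1+m_2)^2/M$, so the limit of $V_i$ in (\ref{limit}) is $\kappa_3$. Hence $\Ric(v)>0$ somewhere if $\kappa_3<1$, and likewise for $\kappa_1$ and $\kappa_2$. To complete the proof of C, it remains to show that
\beq
V+4V_r>1\qquad\text{whenever}\quad\kappa_1,\kappa_2,\kappa_3\ge1. \label{goal}
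\eeq

\section{A mass threshold on shape space}

We scale the masses so that $M=1$. Let $\sigma_k=q_i-q_j$, for cyclic $(i,j,k)$, be the sides of the triangle. Put $s_k=|\sigma_k|^2$ and $u_k=u_{ij}$, and let $\mathcal A$ be the area. Since the sides and their velocities both sum to zero, $u_i-u_j=C\sigma_k$ for a single complex number $C$.

With respect to the weights $m_im_js_k$, the variable $u$ has mean $(q,v)=0$ and variance $(v,v)=1$. This fixes $|C|^2=1/(m_1m_2m_3s_1s_2s_3)$. Writing the variances for the weights $p_{ab}$ as sums over pairs, we find
\beq
V=\frac{S}{\bar s^{\,2}},\qquad V_r=\frac1{\bar s^{\,2}}\sum_km_ks_k\,(\sigma_k\cdot\hat n)^2,
\eeq
where $\hat n$ is a unit vector and\footnote{The resulting formula for the curvature $2(1-V)/U$ of the shape sphere is equivalent to Montgomery's \cite[\S7]{pants}.}
\[
S=\sum_km_ks_k^2,\qquad \bar s=\frac1I\sum_{i<j}m_im_js_is_j .
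\]
These expressions are scale invariant, so we may drop the condition $I=1$. The quadratic form $\bar s^{\,2}V_r$ in $\hat n$ has trace $S$ and determinant $4\mathcal A^2\bar sI$. It is therefore at least $4\mathcal A^2\bar sI/S$. If $\bar s^{\,2}<S$, then (\ref{goal}) is immediate. So we assume $\bar s^{\,2}\ge S$, and it is then enough to prove
\beq
\bar s^{\,2}-S<16\mathcal A^2I/\bar s. \label{goal2}
\eeq

\noindent{\bf Choice of variables.} Label the bodies so that $s_3$ is the smallest of the $s_k$. Put
\beq
\mu=m_1+m_2,\qquad \nu_j=\frac{m_j}{\mu},\qquad \nu=\nu_1\nu_2,\qquad \rho=\frac{m_3}{\mu},\qquad \gamma=\frac{\nu}{\rho}=\frac{m_1m_2}{\mu\, m_3}. \label{gamma}
\eeq
Then $1/\kappa_3=\gamma^2(1+\rho)=\gamma(\gamma+\nu)\le1$. In particular $\gamma<1$, which says that $1/m_3<1/m_1+1/m_2$. The corresponding inequalities from $\kappa_1,\kappa_2\ge1$ give $|\nu_1-\nu_2|<\gamma$.

Scale the triangle so that $\nu_2s_1+\nu_1s_2=1$, and write
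\[
a=1+e=\nu_1s_1+\nu_2s_2,\qquad t=s_3,\qquad d=|s_1-s_2|,\qquad \Sigma=1+\gamma t.
\]
Then $|e|\le\gamma d$ and $t\le1$. Since $t\le\min(s_1,s_2)=(2+e-d)/2$, we also have $d\le e+2(1-t)$. Using $s_1s_2=a-\nu d^2$, we find
\begin{gather*}
S=\mu\,(a^2+\nu d^2+\rho t^2),\qquad I=\mu m_3\Sigma,\qquad 16\mathcal A^2=2t(1+a)-t^2-d^2,\\
\bar s=s_*-\gamma\nu d^2/\Sigma,\qquad\text{where}\quad s_*=a(\gamma+t)/\Sigma.
\end{gather*}

\noindent{\bf Reduction of (\ref{goal2}).} We divide (\ref{goal2}) by $\mu=1/(1+\rho)$ and estimate each side.

For the right side, note that $(\gamma+\nu)(\gamma+t)\le\Sigma^2$. If $\gamma\ge\nu$, the left member is at most $1+2\gamma t$; if $\gamma<\nu\le1/4$, it is less than $1$. Hence
\[
\frac{I}{\mu\bar s}\ge\frac{m_3\Sigma}{s_*}=\frac{\rho\gamma\,\Sigma^2}{a(\gamma+\nu)(\gamma+t)}\ge\frac{\rho\gamma}a .
\]

For the left side, $\bar s^{\,2}\ge S$ implies $(1+\rho)\bar s\ge a$. Therefore $(1+\rho)(s_*^2-\bar s^{\,2})\ge2\rho\gamma^2ad^2/\Sigma$. Moreover, $(\gamma+t)^2=\Sigma^2-(1-\gamma^2)(1-t^2)$, and $\kappa_3\ge1$ gives $(1+\rho)(1-\gamma^2)\ge\rho$. So
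\[
(1+\rho)s_*^2-a^2\le\rho a^2\left[1-(1-t^2)/\Sigma^2\right].
\]
Thus (\ref{goal2}) will follow from
\beq
L\equiv t^2(a^2-1)+\gamma t(1-t^2)\,\frac{a^2(1+\Sigma)}{\Sigma^2}\ <\ \gamma\left(d^2+\frac{16\mathcal A^2}{a}\right)+\frac{2\gamma^2ad^2}{\Sigma}. \label{goal3}
\eeq

\noindent{\bf Proof of (\ref{goal3}).} If $e\le0$, then $L\le2\gamma ta^2$. The right side is at least $\gamma t(2+2a-t)$, which is larger.

Now let $e>0$. The Cauchy--Schwarz inequality gives $\gamma ta^2/\Sigma\le\gamma t+e^2$, whence
\[
L\le2t^2e+2\gamma t(1-t^2)+\frac{2ae^2}{\Sigma}+\frac{e^2(\gamma t-t^2-2e)-\gamma^2t^2(1-t^2)}{\Sigma}.
\]
The last fraction is not positive. Indeed, if $x=\gamma t-t^2$ exceeds $2e$, then $e^2x\le x^2\le\gamma^2t^2(1-t)^2$. We now use $e\le\gamma d$ and the identity
\[
d^2+16\mathcal A^2/a=2t+\lambda d^2+(1-\lambda)\,t(2-t),\qquad \lambda=e/a\in(0,1).
\]
They reduce (\ref{goal3}) to
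\beq
2t^2(d-t)<\lambda d^2+(1-\lambda)\,t(2-t). \label{goal4}
\eeq

Suppose $e\le2/3$. The left side of (\ref{goal4}) is at most $td^2/2\le d^2$. It is also at most $2t^2(8/3-3t)$, which is less than $t(2-t)$ because $6t^2-19t/3+2$ has no real zero. So (\ref{goal4}) holds.

Suppose $e>2/3$. Then $\lambda>2/5$, and so $1/\lambda-2<1-\lambda$. Hence
\[
2t^2(d-t)-\lambda d^2\le t^4/\lambda-2t^3\le t^3(1/\lambda-2)<(1-\lambda)\,t(2-t).
\]
This proves (\ref{goal}), and with it C. \hfill$\square$

\section{Orbits that wind around a binary collision}

We turn to D, for the pair $12$. Only $\kappa_3\ge1$ will be assumed. The plan is to find a function $\cF$ on phase space that can cross zero in only one direction along such an orbit. We then compare the orbit with its mirror image.

\subsection{The shape sphere as a refracting plane}

Keep $\nu_j$ and $\gamma$ as in (\ref{gamma}), with $\mu=m_1+m_2$ and no condition on the sides. Put $D=\sqrt\gamma$. Since $\gamma^2=\mu/(M\kappa_3)$, we have $D<1$. Use the ratio of Jacobi vectors
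\[
z=D\,\frac{q_3-\nu_1q_1-\nu_2q_2}{q_2-q_1}
\]
as a coordinate. The collision $12$ lies at infinity, and the other two lie at the `centers' $z_1=-\nu_2D$ and $z_2=\nu_1D$. Syzygies $1$, $3$ and $2$ are the left ray $(-\infty,z_1)$, the segment $(z_1,z_2)$ and the right ray $(z_2,\infty)$.

Put $z_0=0$. For $a=0,1,2$, write $z-z_a=R_ae^{i\theta_a}$ and $y_a=1/R_a^2$. In this section, $\av{\cdot}$ is the average over $j=1,2$ with weights $\nu_j$, so that $\av{z_j}=0$. One finds
\[
U=\frac{m_1m_2\,(1+\av y)}{r_{12}^2},\qquad I=\frac{m_1m_2}{\mu}\,r_{12}^2\,(1+\kappa_3R_0^2),\qquad ds^2_{FS}=\frac{\kappa_3|dz|^2}{(1+\kappa_3R_0^2)^2}.
\]
Up to a constant factor, the JM metric is therefore
\beq
ds^2=\frac{\cU\,|dz|^2}{R_0^2+1/\kappa_3},\qquad \cU=1+\av y.
\eeq

We parametrize a geodesic by Euclidean length, denote derivatives by primes and write $z'=ie^{i\varphi}$. Define
\[
\beta_a=\varphi-\theta_a,\qquad h_a=R_a\cos\beta_a,\qquad \ell_a=R_a\sin\beta_a.
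\]
Since $h_a-i\ell_a=(z-z_a)e^{-i\varphi}$, we have $h_0=\av h$ and $\ell_0=\av\ell$. The equations of motion are
\beq
R_a'=-\sin\beta_a,\qquad \theta_a'=h_ay_a,\qquad h_a'=-k\ell_a,\qquad k\equiv\varphi'=\frac{\av{hy^2}}{\cU}+\frac{h_0}{R_0^2+1/\kappa_3}. \label{eom}
\eeq

Thus $k=c_1h_1+c_2h_2$ with $c_1,c_2>0$. Where $h_2=0$, we have $h_1=D\cos\varphi$ and $\im z=-\ell_2\cos\varphi$, so that $h_2'=c_1D\im z$. Similarly, $h_1'=-c_2D\im z$ where $h_1=0$.

It follows that an arc entering the upper half-plane from the right ray keeps $h_2>0$ until its next syzygy, and so cannot return to that ray. By relabeling and reflection, no geodesic stutters. This is Theorem B of \cite{waist}, whose proof rests on the same convexity property. In particular, a closed geodesic homotopic to a multiple of the loop around the collision $12$ has the sequence $\ldots1212\ldots$.

Now let $\Gamma$ be any geodesic with this sequence, oriented counterclockwise. On each upper arc, $h_2$ is positive at the start and $h_1$ is positive at the end. By the signs just found, both are positive throughout. The lower arcs are treated by symmetry. Hence along $\Gamma$,
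\beq
h_0,\,h_1,\,h_2,\,k>0,\qquad |\beta_a|<\pi/2, \label{cone}
\eeq
and $\beta_0$ lies between $\beta_1$ and $\beta_2$.

\subsection{A function that crosses zero only once}

On the region (\ref{cone}), define
\beq
\cF=R_0^2\,\beta_0+\av{(2+y)\,\beta}.
\eeq
Put $\cI=1+R_0^2$. Differentiating with (\ref{eom}),
\[
\cF'=(\cI+\cU)\,k-h_0-\av{(2+y)hy}+2\av{\ell\beta y^2}-2\ell_0\beta_0 .
\]
The hypothesis $\kappa_3\ge1$ gives $k\ge\av{hy^2}/\cU+h_0/\cI$. On substituting this, the terms involving $h$ form a perfect square:
\beq
\cF'\ \ge\ \frac{\cI}{\cU}\left\langle h\left(y-\frac{\cU}{\cI}\right)^2\right\rangle+2\left(\av{\ell\beta y^2}-\ell_0\beta_0\right). \label{square}
\eeq

\noindent{\bf Claim.} {\it At every zero of $\cF$, we have $\cF'>0$.}

\smallskip
If $\beta_0=0$, the right side of (\ref{square}) is non-negative. It could vanish only if $\beta_1=\beta_2=0$ and $y_1=y_2$. The first condition puts $z$ on one of the rays, where $y_1\ne y_2$. So the claim holds in this case.

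Otherwise we may take $\beta_0>0$, by symmetry. Since $\cF=0$, the centers can be labeled $i$ and $j$ with $\beta_i<0<\beta_0\le\beta_j$. We will show that
\beq
\ell_0\beta_0<\av{\ell\beta y^2}. \label{key}
\eeq
Write $r=R_j$, $s=R_i$ and $x=\nu_i|\ell_i|/(\nu_j\ell_j)$. Then $\ell_0=\nu_j\ell_j(1-x)$ and $0<x<1$. If $r\le1$, then $\ell_0\beta_0<\nu_j\ell_j\beta_j\le\nu_j\ell_j\beta_jy_j^2$, and (\ref{key}) follows. So let $r=1+\epsilon$ with $\epsilon>0$. Because $D<1$, the triangle inequality gives
\[
s\ge\epsilon\qquad\text{and}\qquad R_0\ge r-\nu_i=\epsilon+\nu_j .
\]

Let $\lambda_a=\beta_a/\sin\beta_a$ and $\lambda=\lambda_i/\lambda_0$. Then $\lambda_j\ge\lambda_0$ and $\lambda\le\pi/2$. Dividing the equation $\cF=0$ by $\lambda_0\nu_j\ell_j$, we get
\beq
\frac{\lambda x\,(2s^2+1)}{s^3}\ \ge\ \epsilon(1-x)+\frac{2r^2+1}{r^3}. \label{zero}
\eeq
Next, multiply (\ref{key}) by $R_0/(\lambda_0\nu_j^2\ell_j^2)$. Its left side becomes $(1-x)^2$. With $Z=\lambda x^2/s^5$, its right side becomes at least
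\[
\frac{R_0}{\nu_jr^5}+\frac{R_0Z}{\nu_i}\ \ge\ \frac1{r^4}+\epsilon Z+\frac{\epsilon}{r^5}\frac{\nu_i}{\nu_j}+rZ\,\frac{\nu_j}{\nu_i}\ \ge\ \left(\frac1{r^2}+\sqrt{\epsilon Z}\right)^2 .
\]
The masses have now disappeared, and it suffices to show that $1-x<r^{-2}+\sqrt{\epsilon Z}$.

Suppose, to the contrary, that $1-x\ge r^{-2}+\sqrt{\epsilon Z}$. Put $c=\sqrt{2/\pi}$, $b=\lambda x/s^3$ and $s=\epsilon w^2$, with $w\ge1$. Then $\sqrt{\epsilon Z}\ge cb\epsilon w$ and $x\ge c^2b\epsilon^3w^6$. Our supposition, first by itself and then inserted in (\ref{zero}), gives
\[
b\,(cw+c^2\epsilon^2w^6)\le\frac{2+\epsilon}{r^2},\qquad b\,(1+2\epsilon^2w^4-c\epsilon^2w)\ge\frac{3r^2-r+1}{r^3}.
\]
Eliminating $b$, and dividing by $w\ge1$, we obtain
\beq
\epsilon^2\left(2w^3-\varrho c^2w^5-c\right)\ge\varrho c-1,\qquad\text{where}\quad\varrho=3-\frac{3+4\epsilon}{(1+\epsilon)(2+\epsilon)}. \label{absurd}
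\eeq

The function $\varrho$ increases with $\epsilon$. It satisfies $\varrho(0)=3/2$, $\varrho(3/4)>7/4$ and $\varrho(5/4)>19/10$. So the right side of (\ref{absurd}) exceeds $0.19$. The maximum over $w$ of the bracket on the left is
\[
\tfrac45\left(\tfrac{3\pi}{5\varrho}\right)^{3/2}-c .
\]
This is less than $0.33$ for $\epsilon\le3/4$, less than $0.1$ for $3/4\le\epsilon\le5/4$, and negative for $\epsilon\ge5/4$. In each range the left side of (\ref{absurd}) is below $0.19$. This contradiction proves (\ref{key}) and the claim. \hfill$\square$

\subsection{Comparison with the mirror image}

By (\ref{cone}), $\Gamma$ is a polar graph $R_0=f(\theta)$ with $\theta=\theta_0\in\R$ and $df/d\theta=-f\tan\beta_0$. Reflecting in the real axis and reversing time produces another such geodesic, and reverses the sign of $\cF$. By the claim, either $\cF$ is eventually positive on $\Gamma$, or it is always negative. After reflecting if necessary and shifting $\theta$ by a multiple of $2\pi$, we may assume that $\cF>0$ for $\theta\ge0$.

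\medskip\noindent{\bf Closed orbits.} For an integer $m\ge1$, compare $f(\theta)$ with its mirror image $f(2m\pi-\theta)$ on $[0,2m\pi]$. The first curve has $\cF>0$ and the second has $\cF<0$. At a fixed position, $\cF$ increases with $\beta_0$. So wherever the curves meet, the first has the smaller slope. They meet at $\theta=m\pi$, and hence
\[
f(m\pi+\vartheta)<f(m\pi-\vartheta)\qquad\text{for}\quad0<\vartheta\le m\pi .
\]
Two consecutive reflections of this kind give
\beq
f(\theta+2\pi)<f(\theta)\qquad\text{for all}\quad\theta\ge0. \label{spiral}
\eeq
Thus $\Gamma$ spirals strictly inward and cannot be closed.

\medskip\noindent{\bf Non-periodic orbits.} We show that an endless inward spiral would converge to a closed one. By (\ref{spiral}), $\Gamma$ is bounded for $\theta\ge0$.

It also stays a distance $\delta>0$ away from each center $z_j$. Otherwise $R_j$ would have arbitrarily small local minima, since $R_j>D$ at every crossing of the opposite ray. At such a minimum $\beta_j=0$. Near $z_j$ we have $\nu_jy_j/\cU=1-O(R_j^2)$, so $\beta_j'=k-h_jy_j$ is bounded. If the minimum value $R_*$ is small enough, then over the next length $100R_*$ we have $|\beta_j|\le1/200$ and $R_j\le3R_*/2$. During this stretch $\Gamma$ circles $z_j$ and crosses the segment, which is impossible.

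Since $\delta\le R_j$ and $R_j$ is bounded, $\Gamma$ has infinite length, and there are arbitrarily late points with $|R_j'|\le1/2$. At these points $h_j\ge\delta/2$. Between two of them, any critical point of $h_j$ has $\ell_j=0$, and so $h_j=R_j\ge\delta$. Therefore $h_1,h_2\ge\delta/2$ from some time on, and $\Gamma$ remains in a compact part of the region (\ref{cone}).

A subsequence of the translates $f(\theta+2\pi m)$ thus converges to a geodesic with $h_1,h_2>0$, which cannot meet the segment. By (\ref{spiral}), this limit is $2\pi$-periodic. It is a closed geodesic with sequence $\ldots1212\ldots$, and we have just excluded these. This completes the proof of D. \hfill$\square$

\section{Concluding remarks}

Results C and D, together with Stavriianov's existence theorem, link the geometry to the dynamics. For three bodies with the inverse-square potential at zero energy, the following are equivalent:
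\begin{enumerate}
\item[(i)] the masses satisfy $\kappa_1,\kappa_2,\kappa_3\ge1$;
\item[(ii)] the shape space has negative Ricci curvature;
\item[(iii)] no solution with zero angular momentum and constant moment of inertia has a bi-infinite syzygy sequence with only two letters.
\end{enumerate}
Only the lightest body can violate (i) \cite[Proposition 5]{waist}. For masses $(1,1,m)$, condition (i) reads $m\ge(1+\sqrt{65})/16$.

Negative Ricci curvature means that every direction of motion lies in a plane of negative sectional curvature. It does not by itself imply exponential divergence of trajectories, and we make no such claim. In particular, we have not shown that Montgomery's uniqueness theorem for orbits with all three letters extends to arbitrary masses. The identity (\ref{soliton}), which writes the curvature of the shape sphere as a total derivative minus a variance, may be a useful starting point for that question.

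\end{document}
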